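\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title[Modular lattice representations]{Quadratic-size modular lattice representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, let $\mu(G)$ be the least number of elements of a modular lattice $L$ with $\Aut(L)\cong G$. The question whether $\mu(G)$ is bounded by a polynomial in $|G|$ goes back to Babai. We prove that $\mu(G)\leq C|G|^2$ for an absolute constant $C$. This is best possible up to the constant, because $\mu(C_p)\geq p^2$ for a positive proportion of the primes $p$. We also determine the varieties of modular lattices in which polynomial size can be achieved. The construction encodes the regular representation of $G$ by relations and coset partitions, and realizes these data inside a product of modular lattices built from a tree.
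\end{abstract}

\maketitle

\section{Introduction}

Birkhoff~\cite{Birkhoff} showed that every finite group is the automorphism group of a finite lattice, and even of a distributive one. We say that a finite lattice $L$ \term{represents} $G$ if $\Aut(L)\cong G$. How large $L$ has to be depends strongly on the identities that it is required to satisfy.

When no identity is imposed, linear size is enough, by a theorem of Babai and Goodman~\cite[Corollary~4.12]{BG}. They conjectured that even the number of orbits of $\Aut(L)$ on $L$ can be bounded. This was recently proved by Du, Lucchini, Morris and Spiga~\cite{DLMS}, with the bound $50$.

Distributive lattices behave quite differently. Babai~\cite[Corollary~4.5]{Babai1980} found distributive representations with at most $8^{|G|}$ elements, and Morris and Spiga~\cite[Corollary~1.5]{MS} lowered this to $2^{3|G|/2}$. Exponential growth cannot be avoided: a distributive lattice with an automorphism of prime order $p$ has at least $2^p$ elements~\cite[Proposition~4.8]{Babai1980}.

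This paper concerns the class in between. A lattice is \term{modular} if $x\vee(y\wedge z)=(x\vee y)\wedge z$ whenever $x\leq z$. Write
\[
\mu(G)=\min\bigl\{|L|: L\text{ is a finite modular lattice representing }G\bigr\}.
\]
The question whether modular lattices represent all finite groups in polynomial size goes back to Babai; see the surveys~\cite{Babai1981} and~\cite[Section~4]{Handbook}. We know of no polynomial bound for $\mu(G)$ in the literature, and of no lower bound growing faster than $|G|$. Our first two results answer the question and determine the exponent.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every finite group $G$ is represented by a modular lattice with at most $C|G|$ orbits, one of which is regular. In particular, $\mu(G)\leq C|G|^2$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $p$ be an odd prime with $p\equiv2\pmod{105}$, and let $G$ be a group of odd order divisible by $p$. Then $\mu(G)\geq p^2$. In particular, every modular lattice representing the cyclic group $C_p$ has at least $p$ orbits.
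\end{theorem}

Together with the prime number theorem for arithmetic progressions, these theorems give
\[
(1-o(1))\,n^2\leq\max_{|G|\leq n}\mu(G)\leq Cn^2 .
\]
They also show that the worst-case number of orbits is linear in $n$, so the theorem of~\cite{DLMS} does not extend to modular lattices. We have made no attempt to optimize $C$.

Our third result locates the passage from polynomial to exponential size. Let $M_m$ be the lattice of length two with $m$ atoms.

\begin{theorem}\label{thm:varieties}
Let $\mathcal V$ be a variety of modular lattices.
\begin{enumerate}
\item If $M_m\in\mathcal V$ for every $m$, then every finite group $G$ is represented by a member of $\mathcal V$ with at most $C'|G|^2(1+\log_2|G|)^2$ elements, where $C'$ is an absolute constant.
\item If $M_m\notin\mathcal V$ for some $m\geq3$, and $p\geq m^3$ is prime, then every finite member of $\mathcal V$ with an automorphism of order $p$ has at least $2^p$ elements.
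\end{enumerate}
\end{theorem}

Our construction resembles the method of~\cite{DLMS}, which builds on work of Babai, Goodman and Lov\'asz~\cite{BGL}. That method has three steps. One encodes the regular representation of $G$ by subset relations and subgroup partitions that are cheap to realize, builds a lattice with typed elements from these data, and attaches chains that make the types recognizable. We adapt its use of types and chains, but modularity requires a different lattice and a different reason for a relation to be cheap. In~\cite{DLMS} the reason is the Sidon property, which we do not use. Here the partitions come from a chief series, of length $k$ say, and are assembled into a tree. Each relation then involves only pairs of vertices whose distance is at most half the diameter. This saves a factor of about $2^{k/2}$, while at most $2k$ relations are needed.

Two further ingredients have precedents. The modular lattice attached to a tree is described by Hirai~\cite[Example~3.2]{Hirai}. Modular lattices with one glued piece for each generator of a group were used by Herrmann~\cite[Theorem~7.4]{Herrmann} in his study of equational theories.

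The classification of finite simple groups is used only for Theorem~\ref{thm:upper}, through the fact that simple groups are $2$-generated.

\section{Relational data along a normal series}\label{sec:data}

In Sections~\ref{sec:data}--\ref{sec:lattice}, $G$ is a finite group of order $n>1$. We write $R(G)$ for the group of right translations $x\mapsto xg$ of $G$; it is isomorphic to $G$.

\begin{definition}\label{def:data}{\rm
Let $a_1,\ldots,a_d\in G$, with $d\geq1$, and let $G=N_0>N_1>\cdots>N_k=1$ be normal subgroups of $G$. Let $F$ be the group of all permutations $f$ of $G$ such that
\[
f(a_ix)=a_if(x)\quad\text{and}\quad f(N_jx)=N_jf(x)
\qquad(\text{for all }i,\ j\text{ and all }x\in G).
\]
These data \term{encode} $R(G)$ if $F=R(G)$.}
\end{definition}

This is the special case of~\cite[Definitions~5.1]{DLMS} in which the subsets are singletons and the subgroups form a normal series. The bound in part (2) of the next lemma is well known; see~\cite{Lucchini} for a sharper one.

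\begin{lemma}\label{lem:code}
\begin{enumerate}
\item If $a_1,\ldots,a_d$ generate $G$, then the data encode $R(G)$.
\item If $G$ has a chief series of length $k$, then $G$ is generated by at most $2k$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $R(G)\leq F$. In (1), each $f\in F$ commutes with all left translations, so $f(x)=xf(1)$ and $f\in R(G)$.

For (2), let $N$ be the last nontrivial term of the series. By induction, some set $X$ of at most $2(k-1)$ elements generates $G$ modulo $N$. The minimal normal subgroup $N$ is a direct product of simple groups. Let $S$ be one of the factors. Since $N$ normalizes $S$ and $G=N\langle X\rangle$, the conjugates of $S$ under $\langle X\rangle$ are all of its conjugates in $G$, and they generate $N$. Hence $G=\langle X,S\rangle$. Finally, every finite simple group is generated by two elements~\cite{AG}.
\end{proof}

Fix data as in Definition~\ref{def:data}. Let $K$ be the even member of $\{k+1,k+2\}$, and put $N_j=1$ for $j>k$. The \term{coset tree} $T$ has as vertices the pairs $(j,N_jx)$ with $0\leq j\leq K$ and $x\in G$. For $j\geq1$, the parent of $(j,N_jx)$ is $(j-1,N_{j-1}x)$. We write $o$ for the root, $|v|$ for the depth of a vertex $v$, and $\delta$ for the distance in $T$. The leaves are the vertices of depth $K$, and we identify them with the elements of $G$. The root has at least two children. Since $K>k$, different leaves have different parents. Therefore
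\begin{equation}\label{eq:distances}
\delta(u,v)\leq2K\quad\text{for all vertices }u,v,
\qquad
\delta(x,x')\geq4\quad\text{for distinct leaves }x,x'.
\end{equation}

As the subgroups $N_j$ are normal, each $a\in G$ acts on $T$ by $a(j,N_jx)=(j,N_jax)$. Each $f\in F$ acts on $T$ by $f(j,N_jx)=(j,N_jf(x))$. These maps are automorphisms of the rooted tree, and the action of $F$ commutes with that of every $a_i$.

Call an ordered pair $(u,v)$ of vertices \term{close} if $\delta(u,v)\leq K$.

\begin{lemma}\label{lem:close}
The group $R(G)$ has at most $(K+1)^2\,2^{1-k/2}\,n$ orbits on close pairs.
\end{lemma}
\begin{proof}
There are $(K+1)^2$ choices for the two depths. Fix them, and assume by symmetry that $b=|u|\leq|v|$. Since $R(G)$ is transitive on each level of $T$, it suffices to fix $v$ and count the possible $u$.

If the last common ancestor of $u$ and $v$ has depth $c$, then $2(b-c)\leq\delta(u,v)\leq K$. So $u$ descends from the ancestor of $v$ at depth $j=\max\{0,b-K/2\}$. This leaves at most $|N_j:N_b|$ choices for $u$. At most $K/2\leq k/2+1$ of the $k$ factors of the series lie between $N_j$ and $N_b$, and each of the others has order at least two. Hence $|N_j:N_b|\leq2^{1-k/2}n$.
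\end{proof}

\section{The modular lattice of a tree}\label{sec:tree}

Let $\Lambda$ be the set of pairs $(v,h)$, where $v$ is a vertex of $T$ and $h$ is an integer with $h\equiv|v|\pmod2$. We call $|v|$ the \term{depth} and $h$ the \term{height} of $(v,h)$. Define a partial order by
\begin{equation}\label{eq:order}
(u,h)\leq(v,h')\quad\Longleftrightarrow\quad\delta(u,v)\leq h'-h .
\end{equation}
Then $(v,h')$ covers $(u,h)$ exactly when $u$ and $v$ are adjacent and $h'=h+1$.

For trees without leaves, the following lemma is in~\cite[Example~3.2]{Hirai}. We give a direct proof.

\begin{lemma}\label{lem:modular}
The poset $\Lambda$ is a modular lattice.
\end{lemma}
\begin{proof}
Let $(u,h)$ and $(v,h')$ be incomparable, so that $D=\delta(u,v)>|h-h'|$. Put $t=(h+h'+D)/2$, which is an integer. The path from $u$ to $v$ contains a vertex $w$ with $\delta(u,w)=t-h$ and $\delta(v,w)=t-h'$. Then $(w,t)$ belongs to $\Lambda$ and is a common upper bound.

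Let $(w',t')$ be any common upper bound. As $T$ is a tree, $w$ lies on the path from $w'$ to one of $u$ and $v$, say to $u$. Then
\[
\delta(w,w')=\delta(u,w')-(t-h)\leq(t'-h)-(t-h)=t'-t .
\]
Thus $(w,t)$ is the join. The map $(v,h)\mapsto(v,-h)$ reverses the order, so the meet also exists, and its height is $(h+h'-D)/2$.

It follows that the heights of the join and the meet of any two elements add up to the sum of the heights of those elements. Since the height is strictly increasing, $\Lambda$ contains no pentagon, and so it is modular.
\end{proof}

For $z=(v,h)\in\Lambda$ and an even integer $t$, put
\[
z+t=(v,h+t),\qquad z^+=h+|v|,\qquad z^-=h-|v|,\qquad o_t=(o,t).
\]
The shifts $z\mapsto z+t$ are automorphisms of $\Lambda$. So are the maps induced on the first coordinate by the elements $a\in G$ and $f\in F$. These maps commute with the shifts and fix every $o_t$. From \eqref{eq:order} and \eqref{eq:distances} we have
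\begin{equation}\label{eq:basic}
z\leq o_t\Leftrightarrow z^+\leq t,\qquad
o_t\leq z\Leftrightarrow t\leq z^-,\qquad
z^+-z^-\leq2K,\qquad
az-2K\leq z .
\end{equation}
For even $s\leq t$, we write $\Lambda[s,t]$ for the finite interval $[o_s,o_t]$. Recall that an element of a finite lattice is \term{join-irreducible} if it has exactly one lower cover.

\begin{lemma}\label{lem:irreducibles}
Suppose $t-s\geq2K$. The join-irreducible elements of $\Lambda[s,t]$ are
\begin{enumerate}
\item the pairs $(x,h)$, with $x$ a leaf, $h$ even and $s+K\leq h\leq t-K$;
\item the pairs $(v,s+|v|)$, with $0<|v|<K$.
\end{enumerate}
For such an element $y$, the number $y^+$ determines both the depth and the height of $y$.
\end{lemma}
\begin{proof}
Let $y=(v,h)\in\Lambda[s,t]$, with $y\neq o_s$. If $v\neq o$, then the parent of $v$ gives a lower cover of $y$ in $\Lambda[s,t]$. The children of $v$ give lower covers in $\Lambda[s,t]$ precisely when $y^-\geq s+2$. Since $o$ has at least two children, $y$ is join-irreducible if and only if $v$ is a leaf or $y^-=s$. This gives the list. In (1) we have $y^+=h+K\geq s+2K$, and in (2) we have $y^+=s+2|v|<s+2K$.
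\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:varieties}.

\begin{lemma}\label{lem:embedding}
If $k=1$, then $\Lambda$ is isomorphic to a sublattice of a direct power of $M_n$.
\end{lemma}
\begin{proof}
Here $K=2$. Write $\bar x$ for the parent of the leaf $x$, and label the atoms of $M_n$ by the elements of $G$. Let $\Sigma$ be the set of weakly decreasing sequences $(\xi_t)_{t\in2\mathbb Z}$ in $M_n$ that take both values $\widehat0$ and $\widehat1$ and satisfy, for every $t$, either $\xi_t=\widehat1$ or $\xi_{t+4}=\widehat0$. This set is closed under coordinatewise joins and meets.

A member of $\Sigma$ has at most two entries that are atoms, and two such entries are consecutive and equal. We therefore have a bijection $\Lambda\to\Sigma$, defined as follows. Send $(o,h)$ to the sequence with no atom whose first $\widehat0$ is in position $h$. Send $(\bar x,h)$ to the sequence whose only atom is $x$, in position $h-1$. Send $(x,h)$ to the sequence with $x$ in positions $h-2$ and $h$.

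Under this bijection, passing to an upper cover in $\Lambda$ corresponds exactly to raising one entry by one step while staying in $\Sigma$. Such steps generate the order of $\Sigma$. Indeed, if $\xi<\xi'$, then raising the first entry in which they differ by one step towards $\xi'$ gives a member of $\Sigma$. So the bijection is an isomorphism.
\end{proof}

\section{From relational data to a modular lattice}\label{sec:lattice}

In~\cite[Section~7]{DLMS}, types are made recognizable by replacing elements with chains. That operation can destroy modularity, so we attach a single chain as an extra coordinate.

\begin{lemma}\label{lem:chain}
Let $L_0$ be a finite modular lattice of length at most $2\ell$, and let $\widehat0=e_0<e_1<\cdots<e_\ell=\widehat1$ be a chain in $L_0$. There is a sublattice $L$ of $L_0\times\{0,1,\ldots,3\ell+1\}$, containing $L_0\times\{0\}$, whose automorphisms are exactly the maps $(z,r)\mapsto(\varphi(z),r)$ with $\varphi\in\Aut(L_0)$ fixing every $e_s$.
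\end{lemma}
\begin{proof}
Put $\varepsilon(r)=e_0$ for $0\leq r\leq2\ell$, and $\varepsilon(2\ell+1+s)=e_s$ for $0\leq s\leq\ell$. As $\varepsilon$ is monotone,
\[
L=\{(z,r):z\geq\varepsilon(r)\}
\]
is a sublattice. The maps in the statement are clearly automorphisms of $L$.

Put $b_r=(\varepsilon(r),r)$. Every $(z,r)\in L$ equals $(z,0)\vee b_r$. Hence the join-irreducible elements of $L$ are the $b_r$ with $r\geq1$ and the $(y,0)$ with $y$ join-irreducible in $L_0$. Those of rank greater than $2\ell$ are the $b_r$ with $r>2\ell$. They form a chain, so an automorphism $\psi$ of $L$ fixes each of them. The elements below $b_{2\ell+1}$ also form a chain, so $\psi$ fixes every $b_r$.

Consequently $\psi$ permutes the remaining join-irreducible elements, and so it preserves $L_0\times\{0\}$. It then fixes $(\widehat1,0)$, and hence also $(e_s,0)=(\widehat1,0)\wedge b_{2\ell+1+s}$. The identity $(z,r)=(z,0)\vee b_r$ now shows that $\psi$ has the stated form.
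\end{proof}

\begin{theorem}\label{thm:encoding}
Let $a_1,\ldots,a_d$, $N_0,\ldots,N_k$ and $F$ be as in Definition~\ref{def:data}. There is a finite modular lattice $L$ with $\Aut(L)\cong F$ that is a sublattice of a direct product of copies of $\Lambda$ and a chain. If $F=R(G)$, then $L$ has a regular orbit and
\begin{equation}\label{eq:orbit-bound}
|L/\Aut(L)|\leq1500\,(k+2)^5(d+1)^2\,2^{-k/2}\,n .
\end{equation}
\end{theorem}
\begin{proof}
We construct a modular lattice $L_0$ and a chain in it whose pointwise stabilizer in $\Aut(L_0)$ is $F$. Lemma~\ref{lem:chain} will then produce $L$.

Put $t_i=5Ki$ for $1\leq i\leq d+1$, and let
\[
\Lambda_0=\Lambda[0,t_{d+1}],\qquad
\Lambda_i=\Lambda[t_i-K,t_i+K]\quad(1\leq i\leq d).
\]
Write $0_i$ and $1_i$ for the least and greatest elements of $\Lambda_i$. Let $L_0$ consist of the tuples $z=(z_0,z_1,\ldots,z_d)\in\Lambda_0\times\cdots\times\Lambda_d$ that satisfy, for every $1\leq i\leq d$,
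\begin{align}
z_i=1_i\quad&\text{or}\quad z_0\leq z_i+K,\label{eq:A}\\
z_i=0_i\quad&\text{or}\quad a_iz_i-K\leq z_0.\label{eq:B}
\end{align}

We first check that $L_0$ is a sublattice. Suppose that $z$ and $z'$ satisfy \eqref{eq:A}. If neither $z_i$ nor $z_i'$ equals $1_i$, then $z\vee z'$ and $z\wedge z'$ satisfy \eqref{eq:A}, because shifts are automorphisms. Suppose instead that $z_i=1_i$. Then $z\vee z'$ has $i$th coordinate $1_i$. The meet $z\wedge z'$ has $i$th coordinate $z_i'$ and zeroth coordinate at most $z_0'$, so it inherits \eqref{eq:A} from $z'$. The argument for \eqref{eq:B} is dual. Thus $L_0$ is modular, by Lemma~\ref{lem:modular}. The group $F$ acts on $L_0$ coordinatewise, because it commutes with the shifts and with the $a_i$.

Next we show that each coordinate takes all possible values. For $w\in\Lambda_0$, define
\[
\alpha_i(w)=\begin{cases}
(w-K)\vee0_i&\text{if }w^+\leq t_i+2K,\\
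1_i&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:basic}, this lies in $\Lambda_i$. We claim that
\begin{equation}\label{eq:tuple}
(w,\alpha_1(w),\ldots,\alpha_d(w))\in L_0 .
\end{equation}
Condition \eqref{eq:A} is clear. For \eqref{eq:B} we use \eqref{eq:basic} in three cases. If $w^+\leq t_i$, then $\alpha_i(w)=0_i$. If $t_i<w^+\leq t_i+2K$, then $w^->t_i-2K$, and so
\[
a_i\alpha_i(w)-K=(a_iw-2K)\vee o_{t_i-2K}\leq w .
\]
If $w^+>t_i+2K$, then $w^->t_i$, and so $a_i\alpha_i(w)-K=o_{t_i}\leq w$. This proves \eqref{eq:tuple}.

Now let $y\in\Lambda_i$, with $i\geq1$. Take $w=a_iy-K\in\Lambda_0$ in \eqref{eq:tuple}, and replace the $i$th coordinate by $y$. The resulting tuple still lies in $L_0$: condition \eqref{eq:B} holds with equality, and \eqref{eq:A} holds because $a_iy-2K\leq y$.

For $0\leq c\leq d$ and $y\in\Lambda_c$, let $\iota_c(y)$ be the least element of $L_0$ whose $c$th coordinate is at least $y$. By what we have just shown, it exists and its $c$th coordinate is exactly $y$. By definition,
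\begin{equation}\label{eq:adjoint}
\iota_c(y)\leq z\quad\Longleftrightarrow\quad y\leq z_c\qquad(z\in L_0).
\end{equation}
Every $z\in L_0$ is therefore the join of the elements $\iota_c(y)$ with $y\leq z_c$ and $y$ join-irreducible in $\Lambda_c$. Moreover, each such $\iota_c(y)$ is join-irreducible. Indeed, if $\iota_c(y)=z\vee z'$, then $y=z_c$, say, and so $\iota_c(y)\leq z$. These are thus all the join-irreducible elements of $L_0$. A \term{type} is the set of those for which $c$, the depth of $y$ and the height of $y$ have given values.

We shall need two further coordinates of these elements. For a leaf $x$ and $1\leq i\leq d$,
\begin{equation}\label{eq:coordinates}
\bigl(\iota_0(x,t_i+K)\bigr)_i=(x,t_i),\qquad
\bigl(\iota_i(x,t_i)\bigr)_0=(a_ix,t_i-K).
\end{equation}
In each equation the left side is at least the right side, by \eqref{eq:A} and \eqref{eq:B} respectively. The tuples constructed above give the opposite inequalities.

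We now define the chain. Start from the tuple $(o_0,0_1,\ldots,0_d)$ and raise the zeroth coordinate through $o_0,o_2,\ldots,o_{t_{d+1}}$. Whenever it reaches $o_{t_i}$ with $1\leq i\leq d$, pause and raise the $i$th coordinate through $0_i,0_i+2,\ldots,1_i$. All of these tuples satisfy \eqref{eq:A} and \eqref{eq:B}, and they are fixed by $F$. They form a chain $\widehat0=e_0<\cdots<e_\ell=\widehat1$ in $L_0$, where
\[
\ell=t_{d+1}/2+Kd .
\]
The sum of the heights of the coordinates is strictly increasing on $L_0$, so $L_0$ has length at most $2\ell$.

Let $\varphi\in\Aut(L_0)$ fix every $e_s$. We prove that $\varphi$ is induced by an element of $F$. Let $y$ be join-irreducible in $\Lambda_c$. By \eqref{eq:adjoint} and \eqref{eq:basic}, the first $e_s$ above $\iota_c(y)$ is the one obtained by raising the $c$th coordinate to $o_{y^+}$. So $s$ determines $c$ and $y^+$, and by Lemma~\ref{lem:irreducibles} it determines the type of $\iota_c(y)$. Hence $\varphi$ preserves every type.

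Each type of depth $K$ is indexed by $G$, so $\varphi$ induces on it a permutation of $G$. For leaves $x,x'$ and even $h$ with $K\leq h\leq t_{d+1}-K-2$, we obtain from \eqref{eq:distances}, \eqref{eq:adjoint} and \eqref{eq:coordinates} that
\begin{align*}
\iota_0(x,h)\leq\iota_0(x',h+2)&\quad\Longleftrightarrow\quad x'=x,\\
\iota_i(x,t_i)\leq\iota_0(x',t_i+K)&\quad\Longleftrightarrow\quad x'=x,\\
\iota_0(x',t_i-K)\leq\iota_i(x,t_i)&\quad\Longleftrightarrow\quad x'=a_ix .
\end{align*}
The first two lines show that $\varphi$ induces one and the same permutation $f$ on all the types of depth $K$. The third then gives $f(a_ix)=a_if(x)$.

For the other types, let $o_r$ be the least element of $\Lambda_c$, and let $0<|v|<K$. Then
\[
\iota_c(v,r+|v|)\leq\iota_c(x,r+K)\quad\Longleftrightarrow\quad v\text{ is an ancestor of }x .
\]
It follows that $f$ permutes the cosets of each $N_j$, so $f\in F$. It also follows that $\varphi$ agrees with $f$ on these types. Thus $\varphi$ and $f$ agree on all join-irreducible elements, and hence on $L_0$.

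The action of $F$ on $L_0$ is faithful, as it is already faithful on the elements $\iota_0(x,K)$. Lemma~\ref{lem:chain} therefore gives a modular lattice $L$ with $\Aut(L)\cong F$.

Finally, suppose that $F=R(G)$. The elements $(\iota_0(x,K),0)$ form a regular orbit of $L$. To count the orbits, let $z\in L_0$ and write $z_0=(u,h)$. If $h>t_i+2K$, then \eqref{eq:A} forces $z_i=1_i$. If $h<t_i-2K$, then \eqref{eq:B} forces $z_i=0_i$. Consecutive $t_i$ differ by $5K$, so there is an index $i\geq1$, depending only on $h$, such that $z$ is determined by $z_0$ and $z_i$.

Write $z_i=(v,h')$. If $z_i$ is $0_i$ or $1_i$, then $v=o$ and $(u,v)$ is close. Otherwise, \eqref{eq:A} and \eqref{eq:B} give
\[
\delta(u,v)+\delta(u,a_iv)\leq(h'+K-h)+(h-h'+K)=2K ,
\]
so one of $(u,v)$ and $(u,a_iv)$ is close. The map $v\mapsto a_iv$ is a bijection commuting with $R(G)$. For fixed $h$ and $h'$, the number of orbits is therefore at most twice the bound in Lemma~\ref{lem:close}. Allowing for the last coordinate of $L$ and for the values of $h$ and $h'$, we get
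\[
|L/\Aut(L)|\leq(3\ell+2)(t_{d+1}+1)(2K+1)\cdot2(K+1)^2\,2^{1-k/2}\,n .
\]
Since $K\geq2$, we have $3\ell+2\leq11K(d+1)$, $t_{d+1}+1\leq6K(d+1)$, $2K+1\leq5K/2$ and $K+1\leq3K/2$. Together with $K\leq k+2$, these inequalities give \eqref{eq:orbit-bound}.
\end{proof}

\section{Automorphisms of prime order}\label{sec:lower}

For an element $w$ of a finite modular lattice, let $w^*$ be the join of $w$ and all its upper covers. We use the following classical facts; see~\cite[Chapter~IV]{LT} and~\cite[Chapter~II]{Artin}.

The interval $[w,w^*]$ is a complemented modular lattice, and its atoms are the upper covers of $w$. It is the direct product of uniquely determined directly indecomposable intervals $[w,c]$, which we call its \term{factors}. Each atom lies in exactly one factor, and automorphisms of $[w,w^*]$ permute the factors. Each factor is a two-element chain, a lattice $M_m$ with $m\geq3$, the lattice of a projective plane, or the lattice of subspaces of $\mathbb F_q^r$ with $r\geq4$. In the last case its automorphism group is $\mathrm{P\Gamma L}_r(q)$.

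The first lemma is the main step in the lower bound. Its proof uses the confluence argument familiar from Newman's lemma~\cite{Newman}.

\begin{lemma}\label{lem:involution}
Let $\sigma\neq1$ be an automorphism of a finite modular lattice $L$. Call an element \term{moved} if $\sigma$ does not fix it. Suppose that whenever two distinct moved elements cover the same fixed element, their join is fixed. Then $L$ has an automorphism of order two.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph whose vertices are the moved elements and whose edges are the covering pairs among them. Call a vertex \term{terminal} if all its lower covers in $L$ are fixed. For a vertex $x$, let $S(x)$ be the set of terminal vertices that can be reached from $x$ by descending along edges of $\Gamma$.

We prove by induction on the rank that $|S(x)|=1$. This is clear if $x$ is terminal. Otherwise, $S(x)$ is the union of the sets $S(y)$, where $y$ runs over the moved lower covers of $x$. Let $y\neq z$ be two of these. By modularity, both cover $w=y\wedge z$. Their join $x$ is moved, so the hypothesis implies that $w$ is moved. Hence $S(w)\subseteq S(y)\cap S(z)$, and induction gives $S(y)=S(w)=S(z)$. Thus $|S(x)|=1$.

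It follows that $S$ is constant along the edges of $\Gamma$, and so every connected component contains exactly one terminal vertex. Now $\sigma$ permutes the terminal vertices and fixes none of them. Therefore $\sigma(\Delta)\neq\Delta$ for every component $\Delta$.

Choose a component $\Delta$. Let $\tau$ act as $\sigma$ on $\Delta$, as $\sigma^{-1}$ on $\sigma(\Delta)$, and trivially on the rest of $L$. If one member of a covering pair lies in $\Delta$, then the other is fixed or lies in $\Delta$, so $\tau$ acts on the pair as $\sigma$ does. In the same way, $\tau$ acts as $\sigma^{-1}$ on the covering pairs that meet $\sigma(\Delta)$. It fixes all other covering pairs. So $\tau$ is an involution preserving the covering relation, and hence an automorphism of $L$.
\end{proof}

\begin{lemma}\label{lem:geometry}
Let $p$ be an odd prime with $p\equiv2\pmod{105}$. Let $P$ be a finite directly indecomposable complemented modular lattice of length $r\geq3$, with an automorphism $\sigma$ of order $p$. Then $|P|\geq p^2$.
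\end{lemma}
\begin{proof}
Observe that $p-1$ is not divisible by $3$, $5$ or $7$.

Suppose first that $P$ is the lattice of a projective plane of order $q$, and that $q+1<p$. If $\sigma$ fixed a point, it would fix the $q+1$ lines through that point and all the points on them, and so it would be trivial. Hence $\sigma$ fixes no point, and $p$ divides $q^2+q+1$. Then $q^3\equiv1\pmod p$. As $3\nmid p-1$, we get $q\equiv1\pmod p$ and $p=3$, a contradiction. So $q\geq p-1$, and $|P|=2(q^2+q+2)\geq p^2$.

Suppose now that $P$ is the lattice of subspaces of $\mathbb F_q^r$, with $r\geq4$. The space $\mathbb F_q^4$ has $(q^2+1)(q^2+q+1)$ subspaces of dimension two, so we may assume that $p>q^2+1$. Then $p$ divides none of $q$, $|\Aut(\mathbb F_q)|$ and $q^4-1$. Since $p$ divides $|\mathrm{P\Gamma L}_r(q)|$, the multiplicative order $e$ of $q$ modulo $p$ is at most $r$. This order divides $p-1$ and does not divide $4$, so $e\geq8$. Hence $r\geq8$ and $p<q^r$. Counting the subspaces of dimension $\lfloor r/2\rfloor$ gives
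\[
|P|\geq q^{\lfloor r^2/4\rfloor}\geq q^{2r}>p^2 .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:conclusion}

The one-element lattice represents the trivial group, so for the upper bounds we assume that $G\neq1$.

\begin{proof}[Proof of Theorem~$\ref{thm:upper}$]
Take a chief series of $G$, of length $k$. By Lemma~\ref{lem:code}, this series and a generating set of size $d\leq2k$ encode $R(G)$. Theorem~\ref{thm:encoding} gives a modular lattice $L$ representing $G$, with a regular orbit, such that
\[
|L/\Aut(L)|\leq1500\,(k+2)^5(2k+1)^2\,2^{-k/2}\,|G| .
\]
The coefficient of $|G|$ tends to zero as $k\to\infty$, so it is bounded by an absolute constant $C$. Every orbit has at most $|G|$ elements, and therefore $|L|\leq C|G|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:lower}$]
Let $L$ be a modular lattice representing $G$, and let $\sigma\in\Aut(L)$ have order $p$. Since $|G|$ is odd, the hypothesis of Lemma~\ref{lem:involution} must fail. So some fixed element $w$ has two distinct moved upper covers $y$ and $z$ whose join is also moved. The interval $I=[w,w^*]$ is invariant under $\sigma$.

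If $\sigma$ permutes the factors of $I$ nontrivially, then there are at least $p$ factors, and $|I|\geq2^p\geq p^2$. Assume then that $\sigma$ preserves each factor. If $y$ and $z$ lie in different factors, then each of these factors contains an orbit of length $p$, and again $|I|\geq p^2$. If they lie in the same factor $P$, then the moved element $y\vee z$ is not the greatest element of $P$. Thus $P$ has length at least three, and Lemma~\ref{lem:geometry} gives $|P|\geq p^2$.

In every case $|L|\geq p^2$. When $G=C_p$, each orbit has at most $p$ elements, so there are at least $p$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:varieties}$]
For (1), use the series $G>1$ and an irredundant generating set, which has size $d\leq\log_2|G|$. By Lemma~\ref{lem:code}(1) and Theorem~\ref{thm:encoding}, $G$ is represented by a lattice $L$ with at most $1500\cdot3^5(d+1)^2|G|^2$ elements. This lattice is a sublattice of a product of copies of $\Lambda$ and a chain. Chains are distributive and so belong to $\mathcal V$, and $\Lambda\in\mathcal V$ by Lemma~\ref{lem:embedding}. Hence $L\in\mathcal V$.

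For (2), let $L\in\mathcal V$ be finite, and let $\sigma\in\Aut(L)$ have order $p$. A minimal moved element $y$ covers some fixed element $w$. Let $P$ be the factor of $[w,w^*]$ containing $y$.

We claim that $P$ has fewer than $m^3$ atoms. As $P$ has no sublattice $M_m$, this is clear if $P$ has length at most two. If $P$ is a plane of order $q$, then $q+1<m$, and the claim follows. Suppose that $P$ is the lattice of subspaces of $\mathbb F_q^r$, and put $s=\lfloor r/2\rfloor$. The subspaces of a two-dimensional space over $\mathbb F_{q^s}$ give a sublattice $M_{q^s+1}$ of $P$. So $q^s<m$, and the number of atoms is less than $q^r\leq q^{3s}<m^3$. This proves the claim.

The $\sigma$-orbit of $y$ has $p\geq m^3$ elements, so $P$ is not invariant under $\sigma$. Therefore $[w,w^*]$ has at least $p$ factors, and $|L|\geq2^p$.
\end{proof}

\section*{Declaration on the use of generative AI}

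The proofs and the text of this paper were produced by a generative AI system.

\end{document}
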